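# Forcing axioms and rigidity of Borel quotients beyond $F_{\sigma\delta}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathrm{OCA_T}$ and $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$ imply that every automorphism of $\mathcal P(\mathbb N^2)/\mathrm{Fin}\times\mathrm{Fin}$ is trivial. This answers a question of Farah. More generally, we prove the OCA lifting theorem for a class of ideals of unbounded Borel complexity. The class contains the ideals $\mathrm{Fin}^\alpha$, the ordinal ideals, and all transfinitely iterated Fubini sums of $F_\sigma$ ideals and analytic P-ideals. The theorem was previously known, under any forcing axiom, only for certain $F_{\sigma\delta}$ ideals.

## 1. Introduction

A *lifting* of a homomorphism $\Phi:\mathcal P(\mathbb N)/I'\to\mathcal P(\mathbb N)/I$ is a map $F:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ with $\Phi[x]=[F(x)]$ for all $x$. An isomorphism is *trivial* if it is induced by a bijection between sets whose complements lie in $I'$ and $I$. The central problem of the subject asks whether forcing axioms imply that every isomorphism between quotients by Borel ideals has a continuous lifting ([FS, Problem 6.2]; see also [FGVV]).

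**Previous results.** Shelah [Sh] showed that consistently all automorphisms of $\mathcal P(\mathbb N)/\mathrm{Fin}$ are trivial. This was later derived from PFA [SS], from $\mathrm{OCA_T}$ and MA [V], and from $\mathrm{OCA_T}$ alone [DFV]. Following Just [J], Farah proved the OCA lifting theorem for analytic P-ideals [F00]. He then proved it under PFA for ideals countably determined by closed approximations [F04].

The best result so far is [F24]: $\mathrm{OCA_T}$ and $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$ imply the lifting theorem for countably $80$-determined ideals. All these ideals are $F_{\sigma\delta}$, and no larger class has been treated since (see [Kw]). The existence of continuous liftings for isomorphisms of all Borel quotients is consistent, by a special forcing construction [FS].

Farah [F24] singles out as the most important related question whether lifting results from forcing axioms extend beyond $F_{\sigma\delta}$. He asks in particular whether any forcing axiom makes all automorphisms of $\mathcal P(\mathbb N^2)/\mathrm{Fin}\times\mathrm{Fin}$ trivial. We answer both questions positively.

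### The class of ideals

Ideals live on countable sets. They need not be proper or contain the finite sets. A *submeasure* is a monotone subadditive function with values in $[0,\infty]$ that vanishes at $\emptyset$.

**Definition 1.1.** A submeasure has *class $0$* if it depends on finitely many coordinates. It has *class $n+1$* if it is the pointwise $\limsup$ of a sequence of submeasures of class $n$. An ideal $J$ has *class $n$* if the submeasure equal to $0$ on $J$ and to $\infty$ off $J$ has class $n$.

For an ideal $J$ on $\mathbb N$ and ideals $I_i$ on a common set, put
$$\lim\nolimits_J I_i=\{y:\{i:y\notin I_i\}\in J\}.$$
Let $\mathfrak C_n$ be the smallest collection of ideals that contains those of class $0$ and is closed under $\lim_J$ for every $J$ of class $n$. Let $\mathfrak C=\bigcup_n\mathfrak C_n$. All these ideals are Borel.

An ideal $J$ is *strongly countably determined* if there are closed hereditary sets $K_j$ such that, for every $d\ge1$, a set lies in $J$ exactly when, for each $j$, it is covered modulo a finite set by $d$ members of $K_j$. Examples are the $F_\sigma$ ideals, the analytic P-ideals, $\mathrm{NWD}(\mathbb Q)$, $\mathrm{NULL}(\mathbb Q)$ and the Weyl ideal [F24, §1.1].

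**Proposition 1.2.**

(a) $\mathfrak C_n$ contains the ideals of class $n$. It is closed under $\lim_J$ for $J\in\mathfrak C_n$, hence under Fubini sums and products. For $n\geq1$ it is closed under countable intersections and countable directed unions.

(b) If $\varphi$ has class $n$, then $\{\varphi=0\}$ and $\{\varphi<\infty\}$ have class $n+1$. Strongly countably determined ideals have class $4$.

(c) For $\alpha<\omega_1$, the iterated Fubini power $\mathrm{Fin}^\alpha$ and the ordinal ideal $I_{\omega^\alpha}=\{x\subseteq\omega^\alpha:\operatorname{otp}x<\omega^\alpha\}$ are built from ideals of class $0$ by countable intersections and directed unions. So they lie in $\mathfrak C_1$.

*Proof.* (a) Every $J$ is the $J$-limit of the ideals $\{y:i\notin y\}$. Closure under $\lim_J$ follows by induction on the construction of $J$. Intersections and increasing unions are limits along $\{\emptyset\}$ and $\mathrm{Fin}$, which have class $1$.

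(b) For the first claim use $\lim_k k\varphi$ and $\lim_k\varphi/k$. For the second, let $\nu_j(y)$ be the least number of members of $K_j$ needed to cover $y$. By compactness $\nu_j(y)=\lim_m\nu_j(y\cap m)$. A countable supremum is a $\limsup$, so $\varphi(y)=\sup_j\lim_k\nu_j(y\setminus k)$ has class $3$. The ideal is $\{\varphi<\infty\}$.

(c) This is clear for $\mathrm{Fin}^\alpha$. Fix $\gamma<\omega_1$ and let $O_\alpha=\{x\subseteq\gamma:\operatorname{otp}x<\omega^\alpha\}$. Then $O_0=\{\emptyset\}$, and for $\alpha>0$,
$$O_\alpha=\bigcap_{\delta\le\gamma\text{ limit}}\ \bigcup_{\beta<\alpha,\ \zeta<\delta}\ \bigcap_{\zeta'<\delta}\{x:x\cap[\zeta,\zeta')\in O_\beta\}.$$
The union is directed, so induction applies. ∎

The Borel ranks of the ideals in (c) are unbounded in $\omega_1$ [Z].

### Results

Let $\mu$ be Haar measure on $\mathcal P(\mathbb N)$. Following Kanovei and Reeken [KR], call a Borel ideal $I$ *Fubini* if for all $\varepsilon>0$ and all Borel sets $X_i$,
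$$\{i:\mu(X_i)\ge\varepsilon\}\notin I\quad\Longrightarrow\quad\mu\{x:\{i:x\in X_i\}\notin I\}\ge\varepsilon .$$
Ideals of class $0$, $\{\emptyset\}$ and $\mathrm{Fin}$ are Fubini. Applying the definition twice shows that a limit of Fubini ideals along a Fubini ideal is Fubini. So the ideals in Proposition 1.2(c) are Fubini.

**From now on we assume $\mathrm{OCA_T}$ and $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$.** Both follow from PFA.

**Theorem A.** *Let $I\in\mathfrak C$ and let $\Phi:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)/I$ be a homomorphism. There is $E\subseteq\mathbb N$ such that $x\mapsto\Phi(x)\wedge[E]$ has a continuous lifting and $x\mapsto\Phi(x)\setminus[E]$ vanishes on a nonmeager ideal containing $\mathrm{Fin}$.*

**Theorem B.** *Let $I\in\mathfrak C$ and let $I'$ be any analytic ideal. Every isomorphism $\mathcal P(\mathbb N)/I'\to\mathcal P(\mathbb N)/I$ has a continuous lifting. If $I$ is Fubini, every such isomorphism is trivial.*

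**Corollary C.** *All automorphisms of the quotients by $\mathrm{Fin}\times\mathrm{Fin}$, $\mathrm{Fin}^\alpha$ and $I_{\omega^\alpha}$ $(\alpha<\omega_1)$ are trivial. So are all isomorphisms between these quotients and other analytic quotients.*

For example, the algebras $\mathcal P(\omega^k)/I_{\omega^k}$, $1\le k<\omega$, are pairwise non-isomorphic, since the ideals have different Borel ranks. They are all isomorphic under CH. Finkel and Todorčević [FT] separated them using Just's principle AT, which is not known to follow from forcing axioms.

We do not settle the problem for all Borel ideals. In particular, we do not know whether $\mathfrak C$ contains every $F_{\sigma\delta}$ ideal, or even every countably $80$-determined one.

**Outline.** An ideal in $\mathfrak C$ is the root of a well-founded tree of ideals. A lifting satisfies each Boolean identity at almost all nodes, but it need not be a homomorphism at any given node below the root. Sections 3–5 prove a lifting theorem for such systems, where "almost all" may refer to an arbitrary filter. At each node the conclusion has the form "continuous homomorphism plus one of countably many constants". Section 6 uses ultrafilters to detect the constants, applies that theorem $\aleph_1$ times, and assembles the results by recursion on the tree.

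## 2. Preliminaries

We write $x+y$ for symmetric difference and $xy$ for intersection. We identify $l$ with $\{0,\dots,l-1\}$, and $\sigma$ always denotes a finite set. A statement about subsets of $A$ holds *on a tail of $A$* if, for some $l$, it holds for all subsets of $A\setminus l$.

Given a submeasure $\varphi$, we write $a\approx b$ for $\varphi(a+b)\le C$. The integer $C$ may grow from line to line, but it depends only on the constants in the hypotheses. It never depends on the sets, maps, indices or submeasures involved. When $\approx$ occurs in a definition, a suitable constant is fixed.

An *approximate morphism* is a map $L$ with $L(x+y)\approx L(x)+L(y)$ and $L(xy)\approx L(x)L(y)$ for all $x,y$. If these identities hold modulo an ideal, $L$ is a *morphism* modulo that ideal. Morphisms need not preserve the unit. We write $\equiv$ for equality modulo the relevant ideal.

A *tree family* is a family $A_z=\bigcup_m H_{z\restriction m}$ $(z\in2^{\mathbb N})$, where the sets $H_u$ $(u\in2^{<\mathbb N})$ are finite and pairwise disjoint.

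We freely use the theorems of Kuratowski–Ulam, Pettis and Jankov–von Neumann [Ke], together with the following facts.

**(F1)** A hereditary family is nonmeager if and only if every sequence of disjoint finite sets has an infinite subsequence whose union lies in the family (Jalali-Naini and Talagrand; see [F00, Theorem 3.10.1]). Hence two nonmeager hereditary families have nonmeager intersection. Also, a hereditary family that meets every tree family is nonmeager.

**(F2)** Our form of Martin's Axiom gives $\operatorname{add}(\mathrm{null})>\aleph_1$ and $\mathfrak p>\aleph_1$. These have the following standard consequences [BJ].

- A union of $\aleph_1$ meager sets is meager, and $\mathbf\Sigma^1_2$ sets have the Baire property.
- Given $\aleph_1$ functions $f:\mathbb N\to\mathbb N$, there are sets $\Sigma_i$ with $|\Sigma_i|\le2^i$ such that each $f$ has $f(i)\in\Sigma_i$ for all large $i$.
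- An intersection of $\aleph_1$ nonmeager ideals containing $\mathrm{Fin}$ is nonmeager. This follows from (F1) and $\mathfrak p>\aleph_1$.

**(F3)** ($\mathrm{OCA}^\#$; [DFV, Theorem 3.3], building on [M].) Let $X$ be separable metrizable. Let $\mathcal V_m$ be countable families of open subsets of $[X]^2$ with $\bigcup\mathcal V_{m+1}\subseteq\bigcup\mathcal V_m$. Then one of the following holds.

1. $X=\bigcup_mX_m$, where $[X_m]^2\cap\bigcup\mathcal V_m=\emptyset$ for each $m$.
2. There are an uncountable $Z\subseteq2^{\mathbb N}$, distinct points $v_a\in X$ $(a\in Z)$, and $\rho(\nu)\in\mathcal V_{|\nu|}$ for each splitting node $\nu$ of $Z$, such that $\{v_a,v_{a'}\}\in\rho(a\wedge a')$ for $a\ne a'$.

Here $a\wedge a'$ is the longest common initial segment of $a$ and $a'$.

A *model* is an elementary submodel of a large $H(\kappa)$ of size at most $\aleph_1$. A point is *generic over* a model $M$ if it lies in every comeager set belonging to $M$. Comeager many points are generic. If a generic point lies in a Borel set belonging to $M$, then that set is comeager in a neighbourhood of the point.

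We also use the usual combinatorial description of comeager sets in the following form.

**(F4)** If $G\subseteq\mathcal P(A)^k$ is comeager, there are a partition $A=A^0\sqcup A^1\sqcup A^2$ and a tuple $x^*$ such that every tuple agreeing with $x^*$ on some $A^i$ lies in $G$.

In the next two lemmas the submeasure is Borel.

**Lemma 2.1.** *Let $L:\mathcal P(A)\to\mathcal P(\mathbb N)$ be Baire measurable, with $L(x+y)\approx L(x)+L(y)$ for all $x,y$.*

*(a) If $L(x)\approx c$ for a fixed $c$ and nonmeager many $x$, then $L\approx\emptyset$ on a tail of $A$. It suffices that $L(x)\approx c$ for one $x$ generic over a model containing these data.*

*(b) There is a continuous $L'$ with $L'(x)\approx L(x)$ for all $x$.*

*Proof.* (a) By Pettis's theorem, every set in some tail is a sum of two such $x$.

(b) Apply (F4) to a comeager set on which $L$ is continuous. Put $x'=xA^0+(x^*\setminus A^0)$ and $x''=(x\setminus A^0)+x^*A^0$. Then $x=x'+x''+x^*$, so we can take $L'(x)=L(x')+L(x'')+L(x^*)$. ∎

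**Lemma 2.2.** *Suppose Borel maps $g_1,\dots,g_4:\mathcal P(A)\to\mathcal P(\mathbb N)$ satisfy*
$$g_1(x)+g_2(y)\approx g_3(x+y),\qquad g_1(x)g_2(y)\approx g_4(xy)\tag{1}$$
*for comeager many $(x,y)$. Then there are a continuous approximate morphism $L$ and sets $c_1,c_2$ such that $g_i(x)\approx L(x)+c_i$ for comeager many $x$ $(i=1,2)$, and $c_1L(A)\approx\emptyset$.*

*Proof.* Fix $w$. Applying (1) at $(x+w,y)$ and at $(x,y+w)$ gives
$$g_1(x+w)+g_1(x)\approx g_2(y+w)+g_2(y)$$
for comeager many $(x,y)$. So some $u$ is close to the left side for comeager many $x$, and close to the right side for comeager many $y$. This relation between $w$ and $u$ is Borel, so we can choose $u=L(w)$ Baire measurably.

The map $L$ is approximately additive, and by Lemma 2.1(b) we may take it continuous. By Kuratowski–Ulam, $g_i(x)+L(x)\approx g_i(x')+L(x')$ for comeager many $(x,x')$. This gives $c_1$ and $c_2$.

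Now $(L(x)+c_1)(L(y)+c_2)\approx g_4(xy)$ on a comeager set of pairs. Apply (F4) to it, obtaining $A^0,A^1,A^2$ and $(x^*,y^*)$. Fix $i$, and put $d_1=L(x^*A^i)+c_1$ and $d_2=L(y^*A^i)+c_2$. For all disjoint $w,w'\subseteq A\setminus A^i$,
$$(L(w)+d_1)(L(w')+d_2)\approx g_4(x^*y^*A^i).$$
Comparing with the cases where $w$, $w'$ or both are empty gives
$$d_1L(w')\approx L(w)d_2\approx L(w)L(w')\approx\emptyset.$$

Split arbitrary disjoint $w,w'\subseteq A$ along the partition. Any two of the parts avoid a common $A^i$, so $L(w)L(w')\approx\emptyset$. Together with additivity, this gives $L(x)L(y)\approx L(xy)$. Finally, $c_1=d_1+L(x^*A^i)$, so $c_1L(w')\approx\emptyset$ for every $w'\subseteq A\setminus A^i$. Since $i$ was arbitrary, $c_1L(A)\approx\emptyset$. ∎

## 3. Systems

Let $S$ be countable and let $\mathcal W$ be any filter on $S$. "Almost all $s$" refers to $\mathcal W$. A set is *positive* if it meets every member of $\mathcal W$. Write $S$ as an increasing union of finite sets $S_m$.

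A *system* consists of Borel submeasures $\varphi_s$ and arbitrary maps $F_s:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ such that, for all $x,y$, for almost all $s$,
$$\varphi_s\big(F_s(x)+F_s(y)+F_s(x+y)\big)<1,\qquad\varphi_s\big(F_s(x)F_s(y)+F_s(xy)\big)<1.\tag{2}$$
The exceptional set of indices depends on $x$ and $y$. We write $\approx_s$ for closeness with respect to $\varphi_s$. The system has *class $n$* if every $\varphi_s$ does. For such systems, all constants below depend only on $n$.

For a morphism $L$ modulo an ideal and a family $R$ of sets, define
$$D_R(L)=\{(x,u):\exists c\in R\ \exists l\ \ (u\equiv L(x)+c\ \text{ and }\ cL(\mathbb N\setminus l)\equiv\emptyset)\}.$$
The goal of Sections 3–5 is the following theorem.

**Theorem 3.1.** *Let $J_s$ $(s\in S)$ be ideals of class $n$. Suppose that for all $x,y$, for almost all $s$, we have $F_s(x+y)\equiv F_s(x)+F_s(y)$ and $F_s(xy)\equiv F_s(x)F_s(y)$ modulo $J_s$. Then there are continuous morphisms $\Theta_s$ modulo $J_s$, a countable $R$, and a nonmeager ideal $\mathcal K\supseteq\mathrm{Fin}$ such that*
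$$\text{for every }x\in\mathcal K,\text{ for almost all }s,\quad(x,F_s(x))\in D_R(\Theta_s).$$

We prove the following two properties by induction on the class.

- A system is *tame on $A$* if there is a countable set $\mathcal G$ of Borel maps such that, for comeager many $x\subseteq A$, for almost all $s$, some $g\in\mathcal G$ satisfies $F_s(x)\approx_s g(x)$. It is *locally tame* if it is tame on some member of every tree family.
- A system *has global germs* if there are continuous approximate morphisms $\Theta_s$ on $\mathcal P(\mathbb N)$ and a nonmeager hereditary family $\mathcal H$ with the following property. For each $A\in\mathcal H$ there is a countable $R^A$ such that, for all $x\subseteq A$, for almost all $s$, some $c\in R^A$ satisfies $F_s(x)\approx_s\Theta_s(x)+c$.

A system of class $0$ has both properties: use $\Theta_s=\emptyset$ and finite sets as constants.

The induction uses two kinds of *derived system*. Both are indexed by $S\times\mathbb N$ and have maps $F_{s,i}=F_s$.

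- **(sup)** If $\varphi_s=\sup_i\varphi_{s,i}$, the derived system has submeasures $\varphi_{s,i}$ and the filter "for almost all $s$, for all $i$".
- **(inf)** If $\varphi_s$ is the decreasing limit of the $\varphi_{s,i}$, the derived system has submeasures $\varphi_{s,i}$ and the filter "for almost all $s$, for all large $i$".

Since $\limsup_i=\inf_k\sup_{i\ge k}$, two derivations lead from a system of class $n+1$ to one of class $n$.

**Lemma 3.2.** *Suppose a system is tame on $A$. Then there are continuous approximate morphisms $L_s$ on $\mathcal P(A)$ and a countable $R$ such that, for every $x\subseteq A$, for almost all $s$, some $c\in R$ satisfies*
$$F_s(x)\approx_sL_s(x)+c\qquad\text{and}\qquad cL_s(A\setminus l)\approx_s\emptyset\ \text{ for all large }l.$$

*Proof.* Let $M$ be a countable model containing the system and the witnesses of tameness, and let $R=\mathcal P(\mathbb N)\cap M$. Fix $y\subseteq A$ generic over $M$.

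Suppose $(x,y)$ is generic over $M$. Then $x$, $x+y$ and $xy$ are generic too. So, for almost all $s$, there are $g_1,\dots,g_4\in\mathcal G$ approximating $F_s$ at $x,y,x+y,xy$ and satisfying (1) at $(x,y)$. By genericity, for some $l$, (1) holds at $((x\cap l)\cup w,(y\cap l)\cup w')$ for comeager many $w,w'\subseteq A\setminus l$. Lemma 2.2, applied in $M$ to $A\setminus l$, gives $L,c_1,c_2\in M$ with
$$F_s(x)\approx_sL(x\setminus l)+c_1,\qquad c_1L(A\setminus l)\approx_s\emptyset,\qquad F_s(y)\approx_sL(y\setminus l)+c_2 .$$

By the last relation and Lemma 2.1(a), any two maps $L$ obtained in this way for the same $s$ are close on a tail. Let $L_s$ be one of them, extended to $\mathcal P(A)$ by $w\mapsto L(w\setminus l)$. If there is none, let $L_s=\emptyset$.

For $x,s,L$ as above, choose $l'\geq l$ beyond which $L\approx_sL_s$. Then $c=c_1+L(x\cap[l,l'))+L_s(x\cap l')$ works. This proves the lemma for comeager many $x$. Every $x\subseteq A$ is a sum of two of these, so (2) gives the general case. ∎

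## 4. Local tameness

The colouring in the next lemma descends from [V]. The new feature is that each vertex carries a positive set of indices, and an edge requires conflicts at many of them simultaneously.

**Lemma 4.1.** *Let $R$ be a countable Boolean algebra with the discrete topology, $Q$ a countable set, and $\varphi_{s,q}$ submeasures on $R$. On $R^Q$ put $\varphi_s(a)=\sup_q\varphi_{s,q}(a(q))$. Suppose $F_s:\mathcal P(A)\to R^Q$ satisfy (2), and let $(A_z)$ be a tree family of subsets of $A$. Then $(F_s)$ is tame on $A_z$ for all but countably many $z$.*

*Proof.* Let $X$ consist of the triples $(z,x,B)$ with $x\subseteq A_z$ and $B\subseteq S$ positive. Give $X$ the topology induced by the coordinates $z,x,B,(F_s(x))_s,(F_s(A_z))_s$. Put a pair $\{(z,x,B),(z',x',B')\}$ in $G_m$ if

- $z\neq z'$ and $xA_{z'}=x'A_z$;
- $B\cap S_m=B'\cap S_m$;
- $\varphi_s\big((F_s(x)+F_s(x'))F_s(A_z)F_s(A_{z'})\big)>2$ for all $s\in B\cap S_m$.

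The sets $G_m$ decrease. They are open, because $A_zA_{z'}$ is a finite set determined by $z\wedge z'$. Apply (F3) with $\mathcal V_m=\{G_m\}$.

Suppose the second alternative holds, with vertices $(z_a,x_a,B_a)$. Then $y=\bigcup_ax_a$ satisfies $yA_{z_a}=x_a$ for all $a$. Since $B_a$ is positive, there is $s_a\in B_a$ with
$$\varphi_{s_a}\big(F_{s_a}(y)F_{s_a}(A_{z_a})+F_{s_a}(x_a)\big)<1.$$
Choose $a\ne a'$ with $s_a=s_{a'}\in S_{|a\wedge a'|}$. The triangle inequality contradicts the third clause.

So $X=\bigcup X_m$, where $X_m$ contains no pair from $G_m$. For $z$, $m$ and $b\subseteq S_m$, let
$$Y=Y_{z,m,b}=\{x:\exists B\ \ (z,x,B)\in X_m,\ B\cap S_m=b\}.$$
Call a subset of $Y$ *small* if it is covered by a meager subset of $\mathcal P(A_z)$ and countably many sets of the form
$$\{x:\varphi_s((F_s(x)+g(x))F_s(A_z))\le4\},\qquad s\in b,\ g\text{ Borel}.\tag{3}$$

*Claim.* For fixed $m$ and $b$, the set $Y_{z,m,b}$ is small for all but countably many $z$.

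Suppose $Y$ is not small. For a finite partial function $p$ from $b\times Q$ to $R$, let $[p]$ be the set of $x$ with $F_s(x)(q)=p(s,q)$ for all $(s,q)\in\operatorname{dom}p$. Remove from $Y$ all small sets of the form $Y\cap[p]\cap O$ with $O$ basic open. The remainder $Y'$ is nonempty. Writing $Y_p=Y'\cap[p]$, no nonempty set $Y_p\cap O$ is small. Put
$$d_{s,q}(c,c')=\varphi_{s,q}\big((c+c')\,F_s(A_z)(q)\big).$$

We construct $p,p'$ with the same domain and a nonempty basic open $O$ such that $Y_p$ and $Y_{p'}$ are dense in $O$, and for each $s\in b$ there is $q$ with $d_{s,q}(p(s,q),p'(s,q))>2$. Start with $p=p'=\emptyset$ and an $O$ in which $Y'$ is dense. Then treat the indices $s\in b$ one at a time, as follows.

Fix an enumeration of $R$. Let $g(x)(q)$ be the first $c$ such that $\{x'\in Y_p:F_s(x')(q)=c\}$ is dense in a neighbourhood of $x$, or $0$ if there is none. The map $g$ is Borel. For all but meager many $x\in Y_p$, the value $c=F_s(x)(q)$ also has this density property, for every $q$.

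Since $Y_p\cap O$ is not small, we find $q$, values $c,c'$ with $d_{s,q}(c,c')>4$, and a nonempty basic open $O'\subseteq O$ in which the points of $Y_p$ taking each of these values are dense. The set $Y_{p'}\cap O'$ is nonempty, hence nonmeager. So its points taking some value $c''$ at $(s,q)$ are dense in a nonempty basic open $O''\subseteq O'$. One of $c,c'$ is at distance greater than $2$ from $c''$. Extend $p$ by that value, extend $p'$ by $c''$, and replace $O$ by $O''$. This completes the construction.

Write the final $O$ as $\{x\subseteq A_z:x\cap l=\sigma\}$. There are countably many possibilities for the data consisting of $p,p',l,\sigma$ and the values $F_s(A_z)(q)$ for $(s,q)\in\operatorname{dom}p$. Suppose distinct $z,z'$ give the same data. Choose $l'\geq l$ with $A_zA_{z'}\subseteq l'$. By density there are $x\in Y_{z,m,b}\cap[p]$ and $x'\in Y_{z',m,b}\cap[p']$ with $x\cap l'=x'\cap l'=\sigma$. They yield a pair from $G_m$ in $X_m$, a contradiction. This proves the claim.

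Fix $z$ for which every $Y_{z,m,b}$ is small, and collect the countably many maps $g$ witnessing this. Let $x\subseteq A_z$ avoid the associated meager sets. Let $B$ be the set of $s$ for which none of these maps satisfies the inequality in (3) at $x$. If $B$ were positive, $x$ would lie in some $Y_{z,m,B\cap S_m}$, contradicting the definition of $B$. Hence for almost all $s$ one of our maps satisfies $\varphi_s(F_s(x)+g(x)F_s(A_z))\le5$. ∎

**Proposition 4.2.** *If a derived system is locally tame, so is the original system. Hence every system of class $n$ is locally tame.*

*Proof.* The case (inf) is immediate, since $\varphi_s\le\varphi_{s,i}$. Consider (sup), and let $(A_z)$ be a tree family.

Let $z\oplus z'$ denote interleaving. The sets $\bigcup_{z'}A_{z\oplus z'}$ form a tree family, and so do the sets $A_{z\oplus z'}$ for each fixed $z$. So the derived system is tame on a set $A$ that includes every member of some tree subfamily of $(A_z)$.

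Lemma 3.2 gives maps $L_{s,i}$ on $\mathcal P(A)$ and a countable $R$. Put $U_{s,i,l}=L_{s,i}(A\setminus l)$. Enlarge $R$ to a countable Boolean algebra containing these sets and all $L_{s,i}(\sigma)$. For every $x\subseteq A$, for almost all $s$ and all $i$, there is $c\in R$ with
$$F_s(x)\setminus U_{s,i,l}\approx_{s,i}(L_{s,i}(x\cap l)+c)\setminus U_{s,i,l}\quad\text{for all }l,$$
$$F_s(x)\,U_{s,i,l}\approx_{s,i}L_{s,i}(x\setminus l)\quad\text{for all large }l.$$
The right side of the first relation lies in $R$.

Let $\hat F_s(x)(i,l)$ be an element of $R$ that is $\approx_{s,i}F_s(x)\setminus U_{s,i,l}$, or $\emptyset$ if there is none. Put $\hat\varphi_s(a)=\sup_{i,l}\varphi_{s,i}(a(i,l))$. Since $u\mapsto u\setminus U$ is a ring homomorphism, the maps $\hat F_s$ satisfy (2) once $\hat\varphi_s$ is divided by a constant. By Lemma 4.1 they are tame on some member $A'\subseteq A$ of the given tree family.

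For each $s$ and each Borel map $\hat g$ witnessing this tameness, consider the following Borel relation between $x\subseteq A'$ and $u$:
$$\text{for all }i,\text{ for all large }l,\quad u\approx_{s,i}\hat g(x)(i,l)+L_{s,i}(x\setminus l).$$
For a given $x$, any two solutions are $\approx_{s,i}$ for every $i$, hence $\approx_s$. For comeager many $x$, for almost all $s$, the set $F_s(x)$ is a solution for some $\hat g$. Choose Baire measurable uniformizations of these countably many relations, and make them Borel by changing them on meager sets. They witness tameness on $A'$. ∎

## 5. Global germs

We first uniformize values on finite sets. The thinning and interval selection in Step 2 below follow [F24], where the selection is credited to J. W. Roberts.

**Lemma 5.1.** *Let $\mathcal J$ be a hereditary family meeting every tree family. Let $d_s$ be $[0,\infty]$-valued pseudometrics on a set $V$, and let $e^A_s:[A]^{<\omega}\to V$ for $A\in\mathcal J$. Suppose that for all $A,A'\in\mathcal J$, for almost all $s$, we have $d_s(e^A_s(\sigma),e^{A'}_s(\sigma))\le1$ on a tail of $AA'$.*

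*Then there are $e_s:[\mathbb N]^{<\omega}\to V$ such that, for all but meager many $A\in\mathcal J$, for almost all $s$, we have $d_s(e^A_s(\sigma),e_s(\sigma))\le C$ on a tail of $A$. The constant $C$ is absolute.*

*Proof.* **Step 1: reduction to countable $V$.** We claim there is a countable $V_0\subseteq V$ such that, for every $A\in\mathcal J$, for almost all $s$, the value $e^A_s(\sigma)$ is within $2$ of a point of $V_0$ on a tail of $A$.

Suppose not. Recursively choose $A_\xi$ $(\xi<\omega_1)$ violating this for the set $V_\xi$ of all values $e^{A_\eta}_s(\sigma)$ with $\eta<\xi$. Call $(s,\sigma)$ *bad for $\xi$* if $\sigma\subseteq A_\xi$ and $e^{A_\xi}_s(\sigma)$ is not within $2$ of any point of $V_\xi$. For a positive set of $s$, there are bad $\sigma$ arbitrarily far out.

By (F1) and (F2), some $D\in\mathcal J$ includes bad $\sigma$ arbitrarily far out, for all these $\xi$ and $s$. So for each $\xi$ there is a bad pair $(s,\sigma)$ with $\sigma\subseteq D$ and $d_s(e_s^{A_\xi}(\sigma),e_s^D(\sigma))\le1$. Two ordinals give the same pair, which contradicts badness for the larger one.

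After moving the values into $V_0$ and dividing the pseudometrics by $5$, we may therefore assume that $V$ is countable.

**Step 2: the colouring.** Let $X$ consist of the pairs $(A,B)$ with $A\in\mathcal J$ and $B$ positive. Topologize it by the coordinates $A$, $B$ and the discrete values $e^A_s(\sigma)$, using a dummy value when $\sigma\not\subseteq A$. An *$s$-conflict* of $A,A'$ is a set $\sigma\subseteq AA'$ with $d_s(e^A_s(\sigma),e^{A'}_s(\sigma))>2$.

A member of $\mathcal V_m$ is specified by a set $b\subseteq S_m$ and $4^m$ successive finite intervals in $[m,\infty)$. It consists of the pairs $\{(A,B),(A',B')\}$ such that $B\cap S_m=B'\cap S_m=b$ and each interval includes an $s$-conflict of $A,A'$ for every $s\in b$. These families satisfy the hypotheses of (F3).

Suppose the second alternative holds, with $|Z|=\aleph_1$ and vertices $(A_a,B_a)$. Choose $0=l_0<l_1<\cdots$ so that the intervals of $\rho(\nu)$ lie below $l_{i+1}$ whenever $|\nu|<l_i$. Say that $\nu$ has *level $i$* if $l_i\le|\nu|<l_{i+1}$. Such a node has at least $4^i$ intervals, all inside $[l_i,l_{i+2})$.

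By (F2), we can shrink $Z$ to an uncountable set with $|\{a\restriction l_{i+1}:a\in Z\}|\le2^i$ for all $i$. It then has at most $2^i$ splitting nodes of level $i$. The parity of the level of $a\wedge a'$ is a clopen colouring, so by $\mathrm{OCA_T}$ we may also assume it is constant.

Fix $i$ of that parity. For each splitting node of level $i$, group $4^i$ of its intervals into $2^i$ successive blocks of $2^i$ intervals. We choose one block per node, with the chosen blocks pairwise disjoint. Take the first block of the node whose first block ends earliest. Among the remaining nodes, take the second block that ends earliest, and continue in this way.

Index the intervals in each chosen block by $u\in\{0,1\}^i$, and let $H_u$ be the union of those with index $u$. For $|u|$ of the other parity, let $H_u=\emptyset$. Some member $D$ of the resulting tree family lies in $\mathcal J$. It includes an interval of $\rho(\nu)$ for every splitting node $\nu$ of $Z$.

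For each $a\in Z$, choose $s\in B_a$ and $k$ such that $e_s^{A_a}$ and $e^D_s$ are within $1$ on the finite subsets of $A_aD\setminus k$. Take $a\neq a'$ with the same $s$ and $k$, such that $m=|a\wedge a'|$ satisfies $m\ge k$ and $s\in S_m$. Then $D\setminus k$ includes an $s$-conflict of $A_a,A_{a'}$. This contradicts the triangle inequality.

**Step 3: countably many candidates.** So the first alternative holds, say $X=\bigcup X_m$. For $b\subseteq S_m$, put
$$Y=\{A:\exists B\ \ (A,B)\in X_m,\ B\cap S_m=b\}.$$
Call $P\subseteq\mathcal J$ *$s$-coherent* if, for some $k$, we have $d_s(e^A_s(\sigma),e^{A'}_s(\sigma))\le4$ for all $A,A'\in P$ and $\sigma\subseteq AA'\setminus k$. Call a set *small* if it is covered by a meager set and countably many sets, each $s$-coherent for some $s\in b$.

We show that $Y$ is small. A *piece* of a set is a subset defined by finitely many conditions of the form "$\sigma\subseteq A$ and $e^A_s(\sigma)=v$". If $Y$ is not small, remove its small pieces. We obtain a nonempty $Y'$ with no nonempty small piece.

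Let $P,P'$ be nonempty pieces of $Y'$, let $s\in b$, and let $k\in\mathbb N$. Since $P'$ is somewhere dense, after increasing $k$ every finite subset of $[k,\infty)$ is included in a member of $P'$. Since $P$ is not $s$-coherent, two of its members have values more than $4$ apart at some $\sigma\subseteq[k,\infty)$. Choose a member of $P'$ including $\sigma$. Its value at $\sigma$ is more than $2$ away from one of those two values. So we can shrink $P$ and $P'$ to nonempty pieces such that $\sigma$ is an $s$-conflict of every pair in $P\times P'$.

Start with $P=P'=Y'$ and repeat this $4^m|b|$ times, cycling through $b$ and moving further out each time. The final pieces are infinite, and distinct members of them yield a pair in $[X_m]^2\cap\bigcup\mathcal V_m$. This is a contradiction, so $Y$ is small.

For each $s$-coherent set $P$ used in these covers, let $e(\sigma)=e^A_s(\sigma)$ for some $A\in P$ including $\sigma$. If there is no such $A$, define $e(\sigma)$ arbitrarily. This gives a countable set $\mathcal E$ of functions. As at the end of Lemma 4.1, for all but meager many $A\in\mathcal J$, for almost all $s$, some $e\in\mathcal E$ is within $4$ of $e^A_s$ on a tail of $A$.

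**Step 4: a single candidate.** Fix such a set $A_0$, generic over a countable model $M$ containing $\mathcal E$ and $(d_s)$. Let $e_s\in\mathcal E$ be a witness for $A_0$ at $s$ when there is one, and an arbitrary function otherwise.

For comeager many $A$, the set $AA_0$ is generic over $M$. Take such an $A$ satisfying the conclusion of Step 3. For almost all $s$, its witness $e$ is within $9$ of $e_s$ on a tail of $AA_0$. Then the same holds on a tail of $\mathbb N$, since otherwise a generic set would include counterexamples arbitrarily far out. So $e_s^A$ is within $13$ of $e_s$ on a tail of $A$. ∎

**Proposition 5.2.** *If a locally tame system has a derived system with global germs, then it has global germs. Hence every system of class $n$ has global germs.*

*Proof.* Let $\Theta_{s,i}$ and $\mathcal H$ witness that the derived system has global germs.

**Case (inf).** Choose $A\in\mathcal H$ generic over a countable model $M$ containing the submeasures and the maps $\Theta_{s,i}$. Choose $x\subseteq A$ generic over a larger model containing $A$ and $R^A$. For almost all $s$ there is $i(s)$ such that, for all $i\ge i(s)$, the set $\Theta_{s,i}(x)+\Theta_{s,i(s)}(x)$ is $\approx_s$ a sum of two members of $R^A$.

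By Lemma 2.1(a), $\Theta_{s,i}\approx_s\Theta_{s,i(s)}$ on a tail of $A$. Each $A\setminus l$ is generic over $M$, so a second application gives the same on a tail of $\mathbb N$.

Put $\Theta_s=\Theta_{s,i(s)}$, or $\Theta_s=\emptyset$ if $i(s)$ is undefined. For $i\geq i(s)$ and every $w$, we have $\Theta_{s,i}(w)+\Theta_s(w)\approx_s\Theta_{s,i}(\sigma)+\Theta_s(\sigma)$ for an initial segment $\sigma$ of $w$. So $(\Theta_s)$ and $\mathcal H$ work, with larger countable sets of constants.

**Case (sup).** Let $\mathcal J$ consist of the sets $A$ for which there are continuous approximate morphisms $\theta^A_s$ on $\mathcal P(A)$ and a countable set of constants such that, for every $x\subseteq A$, for almost all $s$, we have $F_s(x)\approx_s\theta^A_s(x)+c$ for one of those constants. This family is hereditary. By local tameness and Lemma 3.2, it meets every tree family.

Applying Lemma 2.1(a) to a generic subset of $AA'$, or of $A$, gives two facts.

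- For $A,A'\in\mathcal J$, for almost all $s$, we have $\theta^A_s\approx_s\theta^{A'}_s$ on a tail of $AA'$.
- For $A\in\mathcal J\cap\mathcal H$, for almost all $s$ and all $i$, we have $\theta^A_s\approx_{s,i}\Theta_{s,i}$ on a tail of $A$, which may depend on $i$.

By the first fact, Lemma 5.1 applies, after rescaling, to the restrictions of the $\theta^A_s$ to finite sets. It gives functions $e_s$.

Call a continuous approximate morphism $\theta$ on $\mathcal P(A)$, with respect to $\varphi_s$, *$s$-admissible* if

- $\theta(\sigma)\approx_se_s(\sigma)$ for the finite sets in a tail of $A$, and
- for each $i$, $\theta\approx_{s,i}\Theta_{s,i}$ on a tail of $A$.

For all but meager many $A\in\mathcal J\cap\mathcal H$, the map $\theta^A_s$ is $s$-admissible for almost all $s$. Restrictions of admissible maps are admissible.

Any two $s$-admissible maps $\theta,\theta'$ on $\mathcal P(A)$ are $\approx_s$ on a tail of $A$. To see this, choose $l_0$ beyond which both are close to $e_s$. Given $w\subseteq A\setminus l_0$ and $i$, split $w$ into $w\cap l$ and $w\setminus l$ for a large $l$. The two clauses give $\theta(w)\approx_{s,i}\theta'(w)$. The constant does not depend on $i$, so $\theta(w)\approx_s\theta'(w)$.

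Let $\mathcal A_s$ be the set of $A$ that carry an $s$-admissible map. It is $\mathbf\Sigma^1_2$ and closed under finite changes. So it is meager or comeager. If it is meager, put $\Theta_s=\emptyset$.

If it is comeager, choose a partition $\mathbb N=N_0\sqcup N_1\sqcup N_2$ such that each $\mathbb N\setminus N_j$ carries an $s$-admissible map $\theta^j$. Choose $l$ beyond which these maps are close on their overlaps. With indices modulo $3$, put
$$\Theta_s(w)=\sum_j\theta^{j+1}(wN_j\setminus l).$$
Any two parts of the partition lie in the domain of a single $\theta^j$, so $\Theta_s$ is a continuous approximate morphism. By the uniqueness just proved, every $s$-admissible map on any $A$ is close to $\Theta_s$ on a tail of each $AN_j$, hence on a tail of $A$.

Thus, for all but meager many $A\in\mathcal J\cap\mathcal H$, for almost all $s$, we have $\theta^A_s\approx_s\Theta_s$ on a tail of $A$. As in the first case, the differences on initial segments can be absorbed into the constants. By (F1) these sets $A$ form a nonmeager family. Its hereditary closure witnesses that the system has global germs. ∎

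*Proof of Theorem 3.1.* Apply Proposition 5.2 to the $\{0,\infty\}$-valued submeasures of the ideals $J_s$. For these, $\approx_s$ is equality modulo $J_s$. We obtain continuous morphisms $\Theta_s$, a family $\mathcal H$, and countable sets $R^A$. It remains to make the constants independent of $A$ and disjoint from the images of tails.

Put $h_s=F_s+\Theta_s$. For a countable additive subgroup $R$ of $\mathcal P(\mathbb N)$, let $\mathcal K(R)$ be the set of $A$ such that, for all $x\subseteq A$, for almost all $s$, we have $h_s(x)\in R+J_s$. This is an ideal.

Suppose every $\mathcal K(R)$ is meager. We build increasing countable groups $R_\xi$ and sets $A_\xi\in\mathcal H$ for $\xi<\omega_1$. Given $R_\xi$, use (F1) to find disjoint finite sets such that no union of infinitely many of them lies in $\mathcal K(R_\xi)$. Let $A_\xi\in\mathcal H$ be such a union, and arrange that $R^{A_\xi}\subseteq R_{\xi+1}$.

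For each $\xi$, comeager many $D$ satisfy $DA_\xi\notin\mathcal K(R_\xi)$. Choose $D\in\mathcal H$ with this property for all $\xi$. For each $\xi$ there are then $x\subseteq DA_\xi$, $s_\xi\in S$ and $c_\xi\in R^D$ with
$$h_{s_\xi}(x)\equiv c_\xi\in(R_{\xi+1}+J_{s_\xi})\setminus(R_\xi+J_{s_\xi}).$$
The pairs $(s_\xi,c_\xi)$ are distinct, but $S\times R^D$ is countable. So some $\mathcal K=\mathcal K(R)$ is nonmeager. Adding all $h_s(\sigma)$ to $R$ ensures $\mathcal K\supseteq\mathrm{Fin}$.

Finally, fix $x\in\mathcal K$. Choose $y\in\mathcal K$ generic over a countable model $M$ containing $x$, $R$, $(\Theta_s)$ and $(J_s)$. For almost all $s$, there are $c,c',c''\in R$ with $F_s(x)\equiv\Theta_s(x)+c$ and
$$(\Theta_s(x)+c)(\Theta_s(y)+c')\equiv\Theta_s(xy)+c''.$$
Hence $c\,\Theta_s(y)\equiv c'\Theta_s(x)+cc'+c''$, which lies in $M$. By Lemma 2.1(a), $c\,\Theta_s$ vanishes modulo $J_s$ on a tail. So $(x,F_s(x))\in D_R(\Theta_s)$. ∎

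## 6. Recursion on the tree

Say that a statement holds *for most $x$* if it holds on the intersection of a comeager set with a nonmeager ideal containing $\mathrm{Fin}$. By (F2), this notion is closed under conjunctions of $\aleph_1$ statements.

**Proposition 6.1.** *Let $I\in\mathfrak C_n$ and let $F$ be a morphism modulo $I$. There are a continuous morphism $L$ modulo $I$ and a nonmeager ideal on which $F+L$ takes at most $\aleph_1$ values modulo $I$.*

The proof occupies this section.

### The tree

By the definition of $\mathfrak C_n$, there are a well-founded tree $T\subseteq\mathbb N^{<\mathbb N}$ and ideals $I_t$ $(t\in T)$ with the following properties. At the root, $I_\emptyset=I$. At the leaves, $I_t$ has class $0$. Every other node $s$ has children $si$ $(i\in\mathbb N)$, and $I_s=\lim_{J_s}I_{si}$ for some $J_s$ of class $n$. Let $S$ be the set of nodes that are not leaves. We may assume that the root lies in $S$.

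For $W\subseteq S$, define the *$W$-good* nodes by recursion. Leaves are $W$-good. A node $s\in S$ is $W$-good if $s\in W$ and $\{i:si\text{ is not }W\text{-good}\}\in J_s$. Let $\mathcal W$ consist of the sets $W$ for which the root is $W$-good. Induction on $T$ shows that $\mathcal W$ is a filter, and that $\{s\in S:u\in I_s\}\in\mathcal W$ for every $u\in I$.

For $t\in T$ and $c\notin I_t$, fix an ultrafilter $\mathcal U_{t,c}$ containing $c$ and disjoint from $I_t$. Let $(M_\xi)_{\xi<\omega_1}$ be an $\in$-chain of countable models containing all these objects and $F$. Put $M=\bigcup M_\xi$ and $R_\xi=\mathcal P(\mathbb N)\cap M_\xi$. We write $D(L)$ for $D_R(L)$ when $R$ consists of all subsets of the target set that belong to $M$.

We use the following elementary properties. Suppose $R$ is a subring that represents every $L(\sigma)$ modulo the ideal. Then $D_R(L)$ is a subring of the product ring, and it is closed under finite changes of the first coordinate. For products, note that $cL(y)\equiv cL(y\cap l)$ whenever $cL(\mathbb N\setminus l)\equiv\emptyset$. Two such morphisms that agree on a tail have the same $D_R$.

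### Applying Theorem 3.1

For $s\in S$ and $\xi<\omega_1$, define
$$\pi_{\xi,s}(u)=\{(i,c)\in\mathbb N\times R_\xi:\ c\notin I_{si},\ u\in\mathcal U_{si,c}\}.$$
Let $\hat J_{\xi,s}$ be the ideal of subsets of $\mathbb N\times R_\xi$ whose projection to $\mathbb N$ lies in $J_s$. It has class $n+1$, because composing a submeasure of class $0$ with the projection gives one of class $1$. The map $\pi_{\xi,s}$ is a ring homomorphism sending $I_s$ into $\hat J_{\xi,s}$.

For each $\xi$, Theorem 3.1 therefore applies to the maps $\pi_{\xi,s}\circ F$ and the filter $\mathcal W$. Choose its witnesses in $M$, and let $\mathcal K$ be the intersection of the resulting $\aleph_1$ ideals.

For $x\in\mathcal K$, let $W_\xi(x)$ be the set of $s$ such that $(x,\pi_{\xi,s}F(x))\in D(\Theta)$ for some continuous morphism $\Theta\in M$ modulo $\hat J_{\xi,s}$. Then $W_\xi(x)\in\mathcal W$. Restriction to $\mathbb N\times R_\xi$ shows that these sets decrease with $\xi$. Since $S$ is countable, they stabilize at some $W(x)\in\mathcal W$.

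We now make $\Theta$ independent of $x$. Fix $y\in\mathcal K$ generic over $M$. For $s\in W(y)$, let $\Lambda_{\xi,s}\in M$ be a witness for $y$ at $(\xi,s)$. For other $s$, let $\Lambda_{\xi,s}=\emptyset$.

For most $x$, we have $x\in\mathcal K$ and $(x,y)$ is generic over $M$. Fix such an $x$. Almost every $s$ lies in $W(x)\cap W(y)\cap W(x+y)$ and satisfies $F(x)+F(y)+F(x+y)\in I_s$. For such $s$ and any $\xi$, let $\Theta$ and $\Theta'$ be witnesses for $x$ and $x+y$. Then
$$(\Theta+\Theta')(x)+(\Lambda_{\xi,s}+\Theta')(y)$$
is equivalent to a member of $M$. By Lemma 2.1(a), applied on $\mathcal P(\mathbb N)^2$, the maps $\Theta$, $\Theta'$ and $\Lambda_{\xi,s}$ agree on a tail modulo $\hat J_{\xi,s}$. So, for most $x$,
$$W^*(x)=\{s:\ (x,\pi_{\xi,s}F(x))\in D(\Lambda_{\xi,s})\text{ for all }\xi\}\in\mathcal W.\tag{4}$$

### The recursion

**Claim.** *For each $t\in T$ there is a continuous morphism $L_t$ modulo $I_t$ such that*

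1. *each $L_t(\sigma)$ is equivalent modulo $I_t$ to a member of $M$, and*
2. *for most $x$, if $t$ is $W^*(x)$-good, then $(x,F(x))\in D(L_t)$.*

At a leaf every set is equivalent to a finite set, so $L_t=\emptyset$ works. Let $s\in S$, and suppose the maps $L_{si}$ are given. We drop the subscript $s$ from $\pi$, $\hat J$ and $\Lambda$. We consider only $\xi$ so large that $R_\xi$ represents every $L_{si}(\sigma)$ modulo $I_{si}$. Put
$$\Delta_\xi=\big\{(x,u):\{i:(x,u)\notin D_{R_\xi}(L_{si})\}\in J_s\big\}.$$
These sets are Borel subrings and increase with $\xi$. They are closed under finite changes of $x$ and under changes of $u$ by members of $I_s$.

The maps $\pi_\xi$ need not be Borel, so we discard some coordinates. For $c\in M$, call $\mathcal U=\mathcal U_{si,c}$ *singular* if $L_{si}(\mathbb N\setminus l)\in\mathcal U$ for all $l$. Let $\pi^0_\xi(u)$ be $\pi_\xi(u)$ with the singular coordinates removed. Suppose $(x,u)\in D(L_{si})$, with constant $d$.

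- If $\mathcal U$ is singular, then $d\notin\mathcal U$. So $u\in\mathcal U$ if and only if $L_{si}(x)\in\mathcal U$. The sets $x$ with $L_{si}(x)\notin\mathcal U$ form a maximal ideal containing $\mathrm{Fin}$, and such an ideal is nonmeager.
- If $\mathcal U$ is not singular, there is $l$, depending only on $i$ and $\mathcal U$, such that $u\in\mathcal U$ if and only if $L_{si}(x\cap l)+d\in\mathcal U$.

By the second point and the countability of $R_\xi$, on $\Delta_\xi$ the set $\pi^0_\xi(u)$ equals a Borel function of $(x,u)$ modulo $\hat J_\xi$. Hence
$$\Gamma_\xi=\{(x,u)\in\Delta_\xi:\ \pi^0_\xi(u)\equiv\Lambda_\xi(x)\}$$
is a Borel subring.

We need the following fact.

$(*)$ *Let $(\emptyset,u)\in\Delta_\xi$. If $\pi^0_\xi(u)\equiv\emptyset$, then $u\in I_s$. If $\pi^0_\xi(u)$ is equivalent to a member of $M$, then $u$ is equivalent modulo $I_s$ to a member of $M$.*

To prove it, let $P$ be the group of sets $v$ such that $\{i:v\notin R_\xi+I_{si}\}\in J_s$. If $v\equiv c\in R_\xi$ modulo $I_{si}$ and $v\notin I_{si}$, then $(i,c)\in\pi_\xi(v)$. So if $v\in P$ and $\pi_\xi(v)\equiv\emptyset$, then $v\in I_s$. Now $u\in P$, and $\pi_\xi(u)\equiv\pi^0_\xi(u)$ by the first point above. This proves the first assertion. For the second, $P$ and $\pi_\xi$ belong to $M$. By elementarity there is $u'\in P\cap M$ with $\pi_\xi(u')\equiv\pi_\xi(u)$, and then $u+u'\in I_s$. This proves $(*)$.

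In particular, $\Gamma_\xi$ is the graph of a partial morphism modulo $I_s$.

Let $X$ be the set of $x$ such that

- $(x,\pi^0_\xi F(x))\in D(\Lambda_\xi)$ for all $\xi$, and
- $(x,F(x))\in\Delta_\xi$ for all large $\xi$.

For most $x$, no singular $\mathcal U_{si,c}$ contains $L_{si}(x)$. By the induction hypothesis, it follows that for most $x$, if $s$ is $W^*(x)$-good then $x\in X$. If $X$ is meager, $L_s=\emptyset$ works. So suppose $X$ is nonmeager.

Since $|M|=\aleph_1$, there are $\xi$ and a nonmeager $Y\subseteq X$ on which $(x,F(x))\in\Delta_\xi$ and $\pi^0_\xi F(x)+\Lambda_\xi(x)$ is constant modulo $\hat J_\xi$. Then
$$(x+x',F(x)+F(x'))\in\Gamma_\xi\qquad(x,x'\in Y).$$
So the domain of $\Gamma_\xi$ is a nonmeager analytic subgroup. By Pettis's theorem it includes some $\mathcal P(\mathbb N\setminus l_0)$.

By uniformization and Lemma 2.1(b), there is a continuous morphism $L_s$ modulo $I_s$ with $(w\setminus l_0,L_s(w))\in\Gamma_\xi$ for all $w$. For finite $\sigma$, we have $(\emptyset,L_s(\sigma))\in\Delta_\xi$ and $\pi^0_\xi L_s(\sigma)\equiv\Lambda_\xi(\sigma\setminus l_0)\in M$. So $(*)$ gives clause 1.

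For any $\eta\ge\xi$, we can shrink $Y$ to a nonmeager set on which $\pi^0_\eta F(x)+\Lambda_\eta(x)$ is also constant modulo $\hat J_\eta$. The same argument shows that the domain of $\Gamma_\xi\cap\Gamma_\eta$ includes a tail. Since $\Gamma_\xi$ is single-valued modulo $I_s$,
$$(w,L_s(w))\in\Gamma_\eta\quad\text{on a tail of }\mathbb N.\tag{5}$$

Now let $x$ be any member of $X$. Choose $\eta\geq\xi$ with $(x,F(x))\in\Delta_\eta$. Choose $q\in M$ and $l$ such that (5) holds beyond $l$ and
$$\pi^0_\eta F(x)\equiv\Lambda_\eta(x)+q,\qquad q\,\Lambda_\eta(\mathbb N\setminus l)\equiv\emptyset.$$
Put $c=F(x)+L_s(x\setminus l)$. Then $(\emptyset,c)\in\Delta_\eta$ and $\pi^0_\eta(c)\equiv q+\Lambda_\eta(x\cap l)\in M$. By $(*)$, $c$ is equivalent to a member of $M$.

Also $(\emptyset,cL_s(\mathbb N\setminus l))\in\Delta_\eta$, and
$$\pi^0_\eta\big(cL_s(\mathbb N\setminus l)\big)\equiv\big(q+\Lambda_\eta(x\cap l)\big)\Lambda_\eta(\mathbb N\setminus l)\equiv\emptyset.$$
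By $(*)$ again, $cL_s(\mathbb N\setminus l)\in I_s$. So $(x\setminus l,F(x))\in D(L_s)$, and therefore $(x,F(x))\in D(L_s)$. This proves the claim.

Let $L$ be the morphism at the root. By (4) and the claim, $F(x)+L(x)$ is equivalent to a member of $M$ for all $x\in\mathcal K'\cap G$, where $\mathcal K'$ is a nonmeager ideal and $G$ is comeager. Every member of $\mathcal K'$ is a sum of two members of $\mathcal K'\cap G$. So the same holds on all of $\mathcal K'$, which proves Proposition 6.1. ∎

## 7. Proofs of the main theorems

*Proof of Theorem A.* Let $F$ be a lifting of $\Phi$. Let $L$ and the nonmeager ideal $\mathcal K$ be given by Proposition 6.1.

We first show that no $A\in\mathcal K$ has infinitely many disjoint subsets $B_k$ with $F(B_k)\not\equiv L(B_k)$. Suppose it does, and put $B_a=\bigcup_{k\in a}B_k$ for $a\subseteq\mathbb N$. Choose ultrafilters $\mathcal U_k$ disjoint from $I$ with $F(B_k)+L(B_k)\in\mathcal U_k$. Each of the families
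$$\{a:F(B_a)\in\mathcal U_k\},\qquad\{a:L(B_a)\in\mathcal U_k\}$$
is empty or an ultrafilter. Exactly one of them is the principal ultrafilter at $k$. Call the other $\mathcal F_k$.

There is an infinite $Y$ with $Y\notin\mathcal F_k$ for all $k\in Y$. To find it, first take a member of an uncountable almost disjoint family that avoids the countably many nonprincipal $\mathcal F_k$. The principal $\mathcal F_k$ define a partial function without fixed points, so we can then pass to an infinite subset that is free for this function.

If $k\in a\subseteq Y$, exactly one of $F(B_a)$ and $L(B_a)$ lies in $\mathcal U_k$. So the additive map $a\mapsto F(B_a)+L(B_a)$ is injective on $\mathcal P(Y)$ modulo $I$. Since $2^{\aleph_0}>\aleph_1$, this contradicts the choice of $\mathcal K$.

Let $\mathcal K_0$ be the ideal of sets $B$ such that $F\equiv L$ on $\mathcal P(B)$. Given a sequence of disjoint finite sets, a union of infinitely many of them lies in $\mathcal K$. Split it into infinitely many such unions. By what we have just shown, one of these lies in $\mathcal K_0$. By (F1), $\mathcal K_0$ is nonmeager, and hence contains all singletons beyond some $l$.

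The map $L'(x)=F(x\cap l)+L(x\setminus l)$ is continuous and additive modulo $I$. It agrees with $F$ modulo $I$ on the nonmeager ideal $\mathcal K_1=\{x:x\setminus l\in\mathcal K_0\}$, which contains $\mathrm{Fin}$.

Fix any $y$. The continuous additive map $w\mapsto L'(w)F(y)+L'(wy)$ vanishes modulo $I$ on $\mathcal K_1$. So it vanishes on the finite sets and, by Lemma 2.1(a), on a tail. Hence it vanishes everywhere. Taking $w=\mathbb N$ and $E=L'(\mathbb N)$ gives $F(y)E\equiv L'(y)$. Thus $L'$ lifts $\Phi\wedge[E]$, and $\Phi\setminus[E]$ vanishes on $\mathcal K_1$. ∎

*Proof of Theorem B.* Let $\Phi$ be the isomorphism. Apply Theorem A to $x\mapsto\Phi[x]$, obtaining $E$ and a nonmeager ideal $\mathcal K_1\supseteq\mathrm{Fin}$. Choose $y$ with $\Phi[y]=[\mathbb N\setminus E]$. Since $\Phi$ is injective, the analytic ideal $\{w:wy\in I'\}$ includes $\mathcal K_1$. By Pettis's theorem it is all of $\mathcal P(\mathbb N)$. So $y\in I'$ and $\mathbb N\setminus E\in I$, and $\Phi$ has a continuous lifting $L$.

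Now suppose $I$ is Fubini. By the theorem of Kanovei and Reeken [KR], $\Phi$ has a lifting of the form $x\mapsto h^{-1}(x)$. We include a short argument, using the Fourier-analytic proof of the Blum–Luby–Rubinfeld linearity test.

Let $f_i(x)\in\mathbb Z/2$ indicate whether $i\in L(x)$. By the Fubini property, for all $i$ outside a set in $I$, the identity $f_i(x)+f_i(y)=f_i(x+y)$ holds with probability greater than $0.9$. For these $i$, the cubes of the Fourier coefficients of $(-1)^{f_i}$ sum to more than $0.8$. So some coefficient exceeds $0.8$. This means that $f_i$ agrees, with probability greater than $0.9$, with a character $\chi_i(x)=|x\cap u_i|\bmod2$, where $u_i$ is finite.

Fix $x$. For these $i$, we have $f_i(y)+f_i(x+y)=\chi_i(x)$ with probability greater than $0.8$ in $y$. By the Fubini property, the same sum equals $f_i(x)$ with probability greater than $1/2$, for all $i$ outside a set in $I$. So $x\mapsto\{i:\chi_i(x)=1\}$ is also a lifting.

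If $|u_i|\ge2$, the nonzero bilinear form $\chi_i(x)\chi_i(y)+\chi_i(xy)$ equals $1$ with probability at least $1/4$. By the Fubini property these $i$ form a set in $I$. Since $\Phi$ preserves the unit, $u_i$ is a singleton $\{h(i)\}$ for all $i$ outside a set in $I$. Defining $h$ arbitrarily on that set gives the required lifting.

Now $I'=\{x:h^{-1}(x)\in I\}$ is a limit of ideals of class $0$ along $I$. So $I'$ also lies in $\mathfrak C$ and is Fubini. Hence $\Phi^{-1}$ has a lifting $y\mapsto g^{-1}(y)$, and $(h\circ g)^{-1}(x)\equiv x$ modulo $I'$ for all $x$.

The points moved by $h\circ g$ split into three sets $x$ with $x\cap(h\circ g)^{-1}(x)=\emptyset$. Each of these sets lies in $I'$. Likewise, the points moved by $g\circ h$ form a set in $I$. So $g$ is a bijection from the fixed points of $h\circ g$ onto those of $g\circ h$, and this bijection induces $\Phi$. ∎

Corollary C follows, because the ideals in Proposition 1.2(c) lie in $\mathfrak C_1$ and are Fubini.
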